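\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\def\fg{{\mathfrak g}}
\def\fS{{\mathfrak S}}
\def\BC{{\mathbb C}}
\def\BN{{\mathbb N}}
\def\BO{{\mathbb O}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\def\oS{\mathring{\CS}_{\geq 0}}
\def\oL{\mathring{L}}
\def\ochi{\mathring{\chi}}
\def\bm{{\boldsymbol m}}
\def\bn{{\boldsymbol n}}
\def\bp{{\boldsymbol p}}
\def\br{{\mathbf r}}
\def\bs{{\boldsymbol\varsigma}}
\def\bpsi{{\boldsymbol\psi}}
\def\bz{{\boldsymbol 0}}
\def\bone{{\boldsymbol 1}}
\DeclareMathOperator{\ch}{ch}
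\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{\mathbf{ord}}

\begin{document}

\title[Kac polynomials and category $\CO$]{Kac polynomials and category $\CO$ for quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} showed that an ordinary character splits off from the $q$-character of a simple module in category $\CO$, and from that of its modification. We write these characters as infinite products, for every symmetrizable Kac-Moody Lie algebra and every rational highest $\ell$-weight, and we prove his conjecture on the graded dimension of shuffle algebras. The exponents are read off from analogues of Kac polynomials, which we determine explicitly for a class of Cartan matrices that contains all finite, affine and symmetric ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The factorization of $q$-characters}

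Let $\fg$ be the Kac-Moody Lie algebra with symmetrized Cartan matrix $(d_{ij})_{i,j\in I}$, put $d_i=d_{ii}/2\in\BZ_{>0}$, and let $q\in\BC^*$ have infinite order. The category $\CO$ of Hernandez-Jimbo (\cite{HJ}) was extended in \cite{NCat} from finite type to the quantum loop algebra $U_q(L\fg)$ of any such $\fg$. Its simple objects $L(\bpsi)$ are labeled by rational $\ell$-weights $\bpsi=(\psi_i(z))_{i\in I}$. Each $L(\bpsi)$ has a distinguished quotient space $\oL(\bpsi)$, which is all of $L(\bpsi)$ in finite type.

Let $\ord\bpsi\in\BZ^I$ record the orders of the poles of the $\psi_i$ at $z=0$. The main theorem of \cite{NCat} (Theorem 1.3 there) is the factorization
\begin{equation}\label{eqn:factor o}
\chi_q(\oL(\bpsi))=\chi_q^{\neq0}(\oL(\bpsi))\cdot\ochi^{\,\ord\bpsi}
\end{equation}
Here $\chi_q^{\neq 0}$ is the part of the $q$-character whose spectral parameters are all non-zero, while $\ochi^{\,\br}$ is a series in the constant $\ell$-weights $[-\bn]$, $\bn\in\BN^I$.\footnote{We let $0\in\BN$. If the Cartan matrix is singular, we keep the symbols $[-\bn]$ distinct by enlarging the Cartan subalgebra, as in \cite{HN}.} By \cite{NCat,NChar} (see \cite[Subsection 1.1]{HN}), the simple module itself satisfies
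\begin{equation}\label{eqn:factor}
\chi_q(L(\bpsi))=\chi_q^{\neq0}(L(\bpsi))\cdot\chi^{\ord\bpsi}
\end{equation}
and Hernandez-Negu\c{t} (\cite{HN}) identified the first factor with the $q$-character of a simple module of a shifted quantum loop algebra.

This paper is about the second factors. For a vector space graded by $\BN^I\times\BZ$, and for integers $c_{\bn,d}$, we write
$$
\ch M=\sum_{\bn,d}\dim (M_{\bn,d})\,x^{\bn}v^d,\qquad
\Exp\Big(\sum_{\bn\neq\bz,\,d}c_{\bn,d}\,x^{\bn}v^d\Big)=\prod_{\bn\neq\bz,\,d}(1-x^{\bn}v^d)^{-c_{\bn,d}}
$$
Rational functions of $v$ are always expanded at $v=0$. There are graded spaces $L^{\br}$ and $\oL^{\br}$ whose characters become $\chi^{\br}$ and $\ochi^{\,\br}$ upon setting $v=1$ and $x^{\bn}=[-\bn]$. In finite type these characters were computed in \cite{NCat,NChar}, which settled conjectures of Mukhin-Young (\cite{MY}) and Wang. For general $\fg$, two problems were left open.

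\begin{enumerate}[leftmargin=*]
\item The factor $\ochi^{\,\br}$ of \eqref{eqn:factor o} is described in \cite{NCat} only as a generating series of codimensions of spaces cut out by iterated residues. To our knowledge, no product formula for it has been proposed.

\item It is proved in \cite[Subsection 1.4]{NChar} that
\begin{equation}\label{eqn:conditional}
\ch L^{\br}=\prod_{\bn\neq\bz}\ \prod_{1\leq d\leq\br\cdot\bn}(1-x^{\bn}v^d)^{-a_{\fg,\bn}}\qquad\text{for all }\br\in\BZ^I
\end{equation}
provided that the conjecture of \cite[Remark 5.14]{NCat} holds. The conjecture is that one and the same collection of integers $a_{\fg,\bn}$ satisfies
\begin{equation}\label{eqn:conj}
\ch\CB_0=\prod_{\bn\neq\bz}(1-x^{\bn})^{-a_{\fg,\bn}},\qquad
\ch\CS^-_{<0}=\prod_{\bn\neq\bz}\prod_{d\geq1}(1-x^{\bn}v^d)^{-a_{\fg,\bn}}
\end{equation}
where $\CS^-_{<0}$ is the negative part of the Borel subalgebra and $\CB_0$ is the slope $0$ subalgebra (see Subsection \ref{sub:slopes}).
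\end{enumerate}

\subsection{Product formulas}

We solve both problems by means of one family of polynomials. Let $\oS\subset U_q(L\fg)$ be the subalgebra generated by the $e_{i,d}$ with $d\geq0$. It is graded by $\deg e_{i,d}=(\bs^i,d)$, where $\{\bs^i\}$ is the standard basis of $\BZ^I$.

\begin{theorem}\label{thm:poly}
For any $\fg$, there are unique polynomials $A_{\bn}(t)=\sum_{k\geq0}A_{\bn,k}t^k$ in $\BZ[t]$ such that
\begin{equation}\label{eqn:def A}
\ch\oS=\Exp\Big(\sum_{\bn\neq\bz}\frac{A_{\bn}(v)}{1-v}\,x^{\bn}\Big)
\end{equation}
\end{theorem}

Our main result evaluates the factor in \eqref{eqn:factor o}, together with its grading.

\begin{theorem}\label{thm:main}
For any symmetrizable Kac-Moody Lie algebra $\fg$ and any $\br\in\BZ^I$,
\begin{equation}\label{eqn:main}
\ch\oL^{\br}=\prod_{\bn\neq\bz}\ \prod_{k\geq0}\ \prod_{1\leq d\leq\br\cdot\bn-k}(1-x^{\bn}v^d)^{-A_{\bn,k}}
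\end{equation}
Hence every rational $\ell$-weight $\bpsi$ with $\ord\bpsi=\br$ satisfies
\begin{equation}\label{eqn:main q}
\chi_q(\oL(\bpsi))=\chi_q^{\neq0}(\oL(\bpsi))\prod_{\bn\neq\bz}\big(1-[-\bn]\big)^{-\sum_kA_{\bn,k}\max(0,\,\br\cdot\bn-k)}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:conj}
Conjecture \eqref{eqn:conj} is true for every $\fg$, with $a_{\fg,\bn}=A_{\bn}(1)$.
\end{theorem}

The next statement is the only one, apart from its special case in Corollary \ref{cor:toroidal}, that relies on \eqref{eqn:factor} and on the conditional result \eqref{eqn:conditional}.

\begin{corollary}\label{cor:simple}
For any $\fg$ and any rational $\ell$-weight $\bpsi$ with $\ord\bpsi=\br$,
\begin{equation}\label{eqn:simple}
\chi_q(L(\bpsi))=\chi_q^{\neq0}(\oL(\bpsi))\prod_{\bn\neq\bz}\big(1-[-\bn]\big)^{-A_{\bn}(1)\max(0,\,\br\cdot\bn)}
\end{equation}
\end{corollary}

Thus the non-constant terms of the $A_{\bn}$ measure exactly how far $L(\bpsi)$ is from $\oL(\bpsi)$.

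\subsection{Computing the exponents}

Call $\fg$ \textbf{divisible} if one of $d_i,d_j$ divides the other whenever $d_{ij}\neq0$. All Cartan matrices of finite or affine type, and all symmetric ones, have this property. Fix a total order on $I$. For $k,l\geq1$ and $i<j$, set
$$
P_i(k)=\{d_i(1-k),\,d_i(3-k),\,\dots,\,d_i(k-1)\}
$$
$$
N_{ij}(k,l)=\#\{(h,h')\in P_i(k)\times P_j(l)\ :\ d_{ij}\leq h'-h<-d_{ij}\}
$$
For an $I$-tuple of partitions $\lambda=(\lambda^i)_{i\in I}$, let $|\lambda|\in\BN^I$ be the tuple of sizes, let $m_{i,k}$ be the number of parts of $\lambda^i$ equal to $k$, and put
$$
Q(\lambda)=\sum_i\sum_{s,s'}\min(\lambda^i_s,\lambda^i_{s'})-\sum_{i<j}\sum_{s,s'}N_{ij}(\lambda^i_s,\lambda^j_{s'}),\qquad
b_\lambda(v)=\prod_{i,k}\prod_{u=1}^{m_{i,k}}(1-v^u)
$$

\begin{theorem}\label{thm:hua}
If $\fg$ is divisible, then the polynomials $A_{\bn}$ are determined by
\begin{equation}\label{eqn:hua}
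\sum_\lambda\frac{v^{Q(\lambda)}}{b_\lambda(v)}\,x^{|\lambda|}=\Exp\Big(\sum_{\bn\neq\bz}\frac{vA_{\bn}(v^{-1})}{1-v}\,x^{\bn}\Big)
\end{equation}
In particular, they do not depend on $q$.
\end{theorem}

Suppose that $d_{ii}=2$ and $d_{ij}\in\{0,-1\}$ for all $i\neq j$. Then $N_{ij}(k,l)=-d_{ij}\min(k,l)$, and \eqref{eqn:hua} becomes Hua's formula (\cite[Theorem 4.9]{Hua}). Hence $A_{\bn}$ is the Kac polynomial, which counts absolutely indecomposable representations of any orientation of the Dynkin diagram over finite fields. Multiple edges behave differently: in type $\widehat A_1$, formula \eqref{eqn:hua} gives $A_{(1,1)}=1$, whereas the Kronecker quiver has Kac polynomial $t+1$.

The Kac polynomial of an affine quiver is $1$ at real roots, $t+|I|-1$ at the imaginary roots $m\delta$, and $0$ elsewhere (see \cite{Kac}). We obtain the following for quantum toroidal algebras.

\begin{corollary}\label{cor:toroidal}
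If $\fg$ has type $\widehat A_n$ ($n\geq2$), $\widehat D_n$ or $\widehat E_n$, then for all $\br\in\BZ^I$
$$
\chi^{\br}=\prod_{\alpha>0\text{ real}}\big(1-[-\alpha]\big)^{-\max(0,\,\br\cdot\alpha)}\prod_{m\geq1}\big(1-[-m\delta]\big)^{-|I|\max(0,\,m\br\cdot\delta)}
$$
Moreover, $\ochi^{\,\br}=\chi^{\br}\prod_{m\geq1}(1-[-m\delta])$ if $\br\cdot\delta>0$, and $\ochi^{\,\br}=\chi^{\br}$ otherwise.
\end{corollary}

The polynomials $A_{\bn}$ also satisfy the analogues of the two conjectures of \cite{Kac}.

\begin{theorem}\label{thm:positive}
If $q$ is transcendental, or if $\fg$ is divisible, then $A_{\bn}(t)\in\BN[t]$, and $A_{\bn}(0)$ is the root multiplicity $\dim\fg_{\bn}$.
\end{theorem}

For Kac polynomials of quivers, these properties are theorems of Hausel-Letellier-Rodriguez-Villegas (\cite{HLRV}) and Hausel (\cite{Hau}), which our proof does not use. If $\fg$ is not divisible, then Theorems \ref{thm:poly}, \ref{thm:main} and \ref{thm:conj} apply in full, but we have no closed formula for $A_{\bn}$ and we do not prove that it is independent of $q$.

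\subsection{Techniques and related work}

Theorem \ref{thm:poly} is proved by a homological form of the Mayer cluster expansion. The principle behind it, that factorization of sheaves on symmetric powers constrains a plethystic logarithm, appears in \cite[Section 6]{KS} and \cite[Section 5.3]{O}.

Theorems \ref{thm:main} and \ref{thm:conj} are proved with Lyndon words, in the tradition of \cite{LR,Kh,Le}. Loop versions of these words were used in finite type by Negu\c{t}-Tsymbaliuk (\cite{NT}). In general type we cannot list the relevant words. Instead, we use them to build the positive half of $U_q(L\fg)$ by successive Ore extensions, and we follow the effect of each extension on $\oL^{\br}$.

Theorem \ref{thm:hua} uses the filtration by specializations of \cite{FHHSY}. The closest earlier results concern quivers. Muthiah-Weekes (\cite{MW}) obtained Hua's formula as the Hilbert series of an additive shuffle algebra, by way of Coulomb branches. Jindal-Negu\c{t} (\cite{JN1,JN2}) described the additive and multiplicative shuffle algebras by divisibility conditions, and related the former to Kac polynomials. For Dynkin diagrams with only simple edges, our Theorem \ref{thm:wheel} is a variant of their results. The case of symmetrizers is raised as an open direction in \cite{MW}. We handle it with different shuffle elements, suggested by the Jacobson-Morozov resolution of nilpotent orbit closures. A link between slope subalgebras of quivers and Kac polynomials was conjectured in \cite{NR}.

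\subsection{Plan of the paper}

Section \ref{sec:shuffle} translates the definitions of \cite{NCat} into the language of words. Section \ref{sec:poly} proves Theorems \ref{thm:poly} and \ref{thm:positive}. Section \ref{sec:lyndon} constructs bases indexed by Lyndon words, and Section \ref{sec:char} uses them to prove Theorems \ref{thm:main} and \ref{thm:conj}. Section \ref{sec:wheel} proves Theorem \ref{thm:hua}.

\section{Shuffle algebras}\label{sec:shuffle}

\subsection{Basic definitions}

For $\bn\in\BN^I$, let $V_{\bn}$ be a set with $n_i$ elements of color $i$ for each $i \in I$. Write $i_a$ for the color of $a$, and $\fS_{\bn}$ for the group of color-preserving permutations. Summation over $\fS_{\bn}$ is denoted by $\Sym$, and ``symmetric'' means $\fS_{\bn}$-invariant. Attach a variable $z_a$ to each $a \in V_{\bn}$, and put
$$
d_{ab}=d_{i_ai_b},\qquad\zeta_{ab}=\frac{z_a-q^{-d_{ab}}z_b}{z_a-z_b},\qquad\zeta_{XY}=\prod_{a\in X,\,b\in Y}\zeta_{ab},\qquad\Pi=\prod_az_a
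$$
We also write $|\bn|=\sum n_i$, $\bone=(1,\dots,1)$ and $(\bm,\bn)=\sum m_in_jd_{ij}$. The shuffle product of symmetric rational functions $G$ on $V_{\bm}$ and $F$ on $V_{\bn}$ is
\begin{equation}\label{eqn:product}
G*F=\sum_{V_{\bm+\bn}=X\sqcup Y}G(z_X)F(z_Y)\,\zeta_{YX}
\end{equation}
where $X$ runs over the subsets with $m_i$ elements of color $i$ for each $i$.

The \textbf{shuffle algebra} $\CS=\CS^-$ is generated under $*$ by the functions $f_{i,d}=z^d$ of one variable of color $i$, for $d\in\BZ$. The algebra $\CS^+$ is the same space with the opposite product, which we denote by juxtaposition, and with the generators renamed $e_{i,d}$. These algebras are the two halves of $U_q(L\fg)$, see \cite[Section 3]{NCat}. A function on $V_{\bn}$ that is homogeneous of degree $d$ has \textbf{horizontal degree} $\bn$ and \textbf{vertical degree} $d$. (In \cite{NCat}, the horizontal degree in $\CS^-$ is $-\bn$.)

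The part $\CS_{\bn}$ of horizontal degree $\bn$ is spanned by the functions
\begin{equation}\label{eqn:span}
\Sym\Big[f\prod_{a\prec b}\zeta_{ab}\Big]
\end{equation}
where $f$ is a Laurent polynomial and $\prec$ is a total order on $V_{\bn}$. It is therefore a module over symmetric Laurent polynomials. Restricting $f$ to polynomials gives $\oS$. The \textbf{numerator} of $F\in\CS_{\bn}$ is the symmetric Laurent polynomial $F\prod_{i_a<i_b}(z_a-z_b)$.

\subsection{Words}

A \textbf{letter} is a symbol $i^{(k)}$ with $i\in I$ and $k\in\BZ$. It has degree $(\bs^i,k)$, and we call $k$ its exponent. Consider a word $w=i_1^{(k_1)}\dots i_n^{(k_n)}$ of horizontal degree $\bn$, and give $z_a$ the color $i_a$. For $F\in\CS_{\bn}$, let
$$
\widetilde F=\text{the expansion of }\ \frac{F(z_1,\dots,z_n)}{\prod_{a<b}\zeta_{ba}}\ \text{ in the range }|z_1|\ll\dots\ll|z_n|
$$
and let $F[w]$ be the coefficient of $z_1^{k_1}\dots z_n^{k_n}$ in $\widetilde F$. The \textbf{support} of $F$ is the set of $w$ with $F[w]\neq0$. The series $\widetilde F$ is a Laurent polynomial times a power series in the $z_a/z_b$ with $a<b$. So the prefixes of the words in the support of $F$ have vertical degree bounded below. Formula \eqref{eqn:product} gives
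\begin{equation}\label{eqn:shuffle words}
(F^1*\dots*F^m)^\sim=\sum_\sigma\ \prod_{s=1}^m\widetilde{F^s}(z_{\sigma^{-1}(s)})\prod_{a<b,\ \sigma(a)>\sigma(b)}\frac{\zeta_{ab}}{\zeta_{ba}}
\end{equation}
where $\sigma:\{1,\dots,n\}\to\{1,\dots,m\}$ runs over the ways to distribute the variables among the factors. Here $\zeta_{ab}/\zeta_{ba}$ is a power series in $z_a/z_b$ over $\BZ[q^{\pm1}]$. It has constant term $q^{-d_{ab}}$, and it equals $1$ when $q=1$.

Put $e_w=e_{i_1,-k_1}\cdots e_{i_n,-k_n}$. We write $U$ for the algebra $\CS^+$, regraded so that $\deg e_w=\deg w$.

\begin{lemma}\label{lem:pairing}
The rule $(e_w,F)=F[w]$ defines a non-degenerate pairing $U\otimes\CS\to\BC$.
\end{lemma}

By \cite[Lemma 3.10]{NCat}, $(E,F)$ agrees up to the sign $(-1)^{|\bn|}$ with $\langle E,S(F)\rangle$, the Hopf pairing twisted by the antipode. We give a direct proof for completeness.

\begin{proof}
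Let $F=f_{j_1,l_1}*\dots*f_{j_n,l_n}$. We claim that $F[w]$ is the constant term of
$$
y_1^{l_1}\cdots y_n^{l_n}\,e_w(y_1,\dots,y_n)\Big/\prod_{s<t}\zeta_{st}\qquad\text{expanded in }|y_1|\gg\dots\gg|y_n|
$$
where $y_s$ has color $j_s$. Indeed, write $e_w$ as a sum over color-preserving bijections $\sigma$ and substitute $z_a=y_{\sigma(a)}$. The result is $z_1^{-k_1}\cdots z_n^{-k_n}$ times \eqref{eqn:shuffle words}, term by term, and each ratio is expanded in the same direction. So $\sum c_wF[w]=0$ for all $F$ if and only if $\sum c_we_w=0$. Non-degeneracy in the argument $F$ is clear.
\end{proof}

\subsection{The coproduct}

For $F\in\CS_{\bn}$ and $\bz\leq\bm\leq\bn$, split $V_{\bn}=V'\sqcup V''$ with $V'\cong V_{\bm}$, and expand $F/\zeta_{V''V'}$ in the range $|z_{V'}|\ll|z_{V''}|$. We denote the sum of these expansions over $\bm$ by $\Delta(F)=\sum F_1\otimes F_2$. This is the Drinfeld coproduct with its Cartan currents removed. By construction,
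\begin{equation}\label{eqn:concat}
F[ww']=\sum F_1[w]F_2[w'],\qquad\text{i.e.}\qquad(EE',F)=\sum(E,F_1)(E',F_2)
\end{equation}
Splitting $X$ and $Y$ in \eqref{eqn:product} into their small and large parts gives
\begin{equation}\label{eqn:multiplicative}
\Delta(G*F)=\sum(G_1*\rho_1F_1)\otimes(\rho_2G_2*F_2)
\end{equation}
Here $\sum\rho_1\otimes\rho_2$ is the expansion of $\zeta_{Y'X''}/\zeta_{X''Y'}$, where $Y'$ and $X''$ index the variables of $F_1$ and $G_2$. Its first term is the scalar $\prod_{a \in Y',\, b \in X''}q^{-d_{ab}}$, and in every other term $\rho_1$ is a symmetric polynomial of positive degree. By induction on $|\bn|$, formula \eqref{eqn:multiplicative} shows that each bihomogeneous component of $\Delta(F)$ lies in $\CS\otimes\CS$.

\subsection{Slopes}\label{sub:slopes}

A \textbf{half-space} is a subset $\Theta\subset(\BN^I\setminus\bz)\times\BZ$ of the form $\{d>\bp\cdot\bn\}$ or $\{d\geq\bp\cdot\bn\}$, where $\bp\in\mathbb R^I$. Both $\Theta$ and its complement $\Theta^c$ in $(\BN^I\setminus\bz)\times\BZ$ are closed under addition. Let $\CS_\Theta$ consist of those $F \in \CS$ for which every non-empty prefix of every word in the support has degree in $\Theta$.

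By \eqref{eqn:concat}, the order of $F(\xi z_{V'},z_{V''})$ at $\xi=0$ is the least vertical degree of such a prefix of horizontal degree $\bm$. Comparing with \cite[Definition 3.12]{NCat}, we find
\begin{equation}\label{eqn:slopes}
\CS^-_{<0}=\CS_{\{d>0\}},\qquad\CB_0=\text{the vertical degree $0$ part of }\CS_{\{d\geq0\}}
\end{equation}
For $\br\in\BZ^I$, call a word \textbf{$\br$-admissible} if all its letters $i^{(k)}$ have $k\leq r_i$. Let $U_{\br}\subset U$ be the subalgebra spanned by the $e_w$ for such words. In these terms, the definition of $\oL^{\br}$ in \cite[Subsection 4.18]{NCat} reads
\begin{equation}\label{eqn:def oL}
\oL^{\br}=\CS^-_{<0}\Big/\big(\CS^-_{<0}\cap U_{\br}^\perp\big)
\end{equation}
That $\ch\oL^{\br}$ specializes to the factor $\ochi^{\,\br}$ of \eqref{eqn:factor o} is shown in \cite[Subsection 5.12]{NCat}.

\section{The polynomials $A_{\bn}$}\label{sec:poly}

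\subsection{A complex of graphs}

Fix $\bn$, let $R=\BC[z_a]_{a\in V_{\bn}}$, and refer to the two-element subsets of $V_{\bn}$ as edges. Suppose that $\tau$ assigns to each edge a \textbf{type} $\mathsf o$, $\mathsf p$ or $\mathsf z$. Given a total order $\prec$ and an edge $e=\{a\prec b\}$, let
$$
\omega_e=1,\qquad\omega_e=\frac1{z_a-z_b},\qquad\omega_e=\zeta_{ab}
$$
for $e$ of type $\mathsf o$, $\mathsf p$, $\mathsf z$ respectively. Define the finitely generated graded $R$-module
$$
M_\tau=\sum_\prec R\prod_e\omega_e\ \subset\ \mathrm{Frac}(R)
$$
The following properties are immediate from the definition.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If all edges have type $\mathsf z$, then $M_\tau^{\fS_{\bn}}$ is the horizontal degree $\bn$ part of $\oS$.

\item If all edges between two complementary subsets of $V_{\bn}$ have type $\mathsf o$, then $M_\tau$ is the tensor product of the modules attached to the two subsets.

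\item If $\tau'$ arises from $\tau$ by changing the type of $e=\{a,b\}$ to $\mathsf p$, then
$$
\theta_eM_{\tau'}\subseteq M_\tau\subseteq M_{\tau'},\qquad\text{where }\theta_e=(z_a-z_b)(z_a-q^{d_{ab}}z_b)(z_a-q^{-d_{ab}}z_b)
$$
\end{enumerate}

Let $W$ be the super vector space with the following basis, each of whose vectors is given a type.
$$
\begin{array}{c|ccccc}
&\epsilon&\alpha&\alpha'&\beta&\beta'\\ \hline
\text{parity}&\text{even}&\text{odd}&\text{even}&\text{even}&\text{odd}\\
\text{type}&\mathsf o&\mathsf o&\mathsf p&\mathsf z&\mathsf p
\end{array}
$$
Let $\partial$ be the odd differential on $W$ with $\partial\alpha=\alpha'$ and $\partial\beta=\beta'$ that kills $\epsilon,\alpha',\beta'$. A \textbf{state} $s$ assigns a basis vector to each edge, and so determines types $\tau(s)$. Put
$$
C_{\bn}=\bigoplus_sM_{\tau(s)}\otimes\bigotimes_es(e)\ \subset\ \mathrm{Frac}(R)\otimes\bigotimes_eW
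$$
The group $\fS_{\bn}$ acts on $C_{\bn}$, permuting the tensor factors with the Koszul sign rule. By (c), $C_{\bn}$ is preserved by the total differential $\partial$, which is $R$-linear, equivariant and of vertical degree $0$.

The edges with $s(e)\neq\epsilon$ form a graph on the vertex set $V_{\bn}$, and $\partial$ does not change this graph. Hence $C_{\bn}=\bigoplus_\Gamma C_\Gamma$ is a sum of subcomplexes indexed by graphs. Let $C_{\bn}^{\mathrm{conn}}$ be the sum over connected graphs, and let $c_{\bn}(v)\in\BZ((v))$ be the graded superdimension of its $\fS_{\bn}$-invariants.

\begin{lemma}\label{lem:mayer}
We have $\ch\oS=\Exp\big(\sum_{\bn\neq\bz}c_{\bn}(v)x^{\bn}\big)$.
\end{lemma}

\begin{proof}
Let us compute the graded supertrace of $g\in\fS_{\bn}$ on $C_{\bn}$. Only states that are constant on each $g$-orbit of edges contribute. An orbit of size $m$ which carries an odd vector contributes the parity sign $(-1)^m$ and the Koszul sign $(-1)^{m-1}$. So the contribution of $s$ is the trace of $g$ on $M_{\tau(s)}$, times $-1$ for each odd orbit. On any given orbit, $\epsilon$ cancels against $\alpha$ and $\alpha'$ cancels against $\beta'$. Only the constant state $\beta$ survives. By (a), the superdimension of $\bigoplus_{\bn}C_{\bn}^{\fS_{\bn}}$ is therefore $\ch\oS$.

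By (b), $C_\Gamma$ is the tensor product of the complexes attached to the connected components of $\Gamma$, compatibly with color-preserving bijections. Taking invariants, we see that $\bigoplus_{\bn}C_{\bn}^{\fS_{\bn}}$ is the supersymmetric algebra of $\bigoplus_{\bn\neq\bz}(C_{\bn}^{\mathrm{conn}})^{\fS_{\bn}}$. Its superdimension is the right-hand side of the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Uniqueness is clear. Let $e$ be an edge of $\Gamma$, and let $\eta$ be the odd operator on the $e$-th tensor factor that sends $\alpha'\mapsto\alpha$, $\beta'\mapsto\beta$ and kills $\alpha, \beta$. By (c), $\theta_e\eta$ preserves $C_\Gamma$. Its supercommutator with $\partial$ is $\theta_e$, so $\theta_e$ annihilates the cohomology of $C_\Gamma$. It follows that the cohomology $H$ of $C_{\bn}^{\mathrm{conn}}$ is a finitely generated $R$-module supported on finitely many lines $\BC\cdot(q^{k_a})_{a\in V_{\bn}}$, with $k_a\in\BZ$.

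The value of $p_u=\sum_az_a^u$ at $(q^{k_a})_a$ is the value of the non-zero Laurent polynomial $\sum_at^{k_a}$ at $t=q^u$. The numbers $q^u$ are distinct, so for all large $u$ the function $p_u$ vanishes on our lines only at the origin. Multiplication by $p_u$ then has finite-dimensional kernel and cokernel on $H$, and hence also on $H^{\fS_{\bn}}$. As $c_{\bn}(v)$ is the superdimension of $H^{\fS_{\bn}}$, we get
$$
(1-v^u)c_{\bn}(v)\in\BZ[v^{\pm1}]\qquad\text{for all large }u
$$
Subtracting two consecutive instances shows that $A_{\bn}(v):=(1-v)c_{\bn}(v)$ is a Laurent polynomial. It has no negative powers of $v$, because $\ch\oS$ has none.
\end{proof}

\subsection{The classical limit}

The remainder of this section is not used in the other proofs.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Theorem \ref{thm:hua} reduces the divisible case to that of transcendental $q$. So assume that $q$ is transcendental, and let $\BO$ be the localization of $\BQ[q]$ at $q=1$. Let $\CS_{\BO}$ be the $\BO$-algebra generated by the $f_{i,d}$. It is stable under multiplication by symmetric Laurent polynomials over $\BO$.

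Regard $M=\oS$ as the subalgebra of $\CS$ generated by the $f_{i,d}$ with $d\geq0$, and put $M_{\BO}=M\cap\CS_{\BO}$. The functionals $F\mapsto F[w]$ are $\BO$-valued on $\CS_{\BO}$ by \eqref{eqn:shuffle words}, and finitely many of them separate the points of $M_{\bn,d}$. Hence the degree $(\bn,d)$ part of $M_{\BO}$ is free of rank $\dim M_{\bn,d}$.

Denote reduction modulo $q-1$ by a bar. By \eqref{eqn:multiplicative}, $\Delta$ makes $\bar\CS$ into a connected bialgebra over $\BQ$ that is generated by the primitive elements $f_{i,d}$. By the Milnor-Moore theorem, it is the enveloping algebra of the Lie algebra $\mathfrak l$ which they generate. Formula \eqref{eqn:multiplicative} also shows that the components of $\Delta(M)$ lie in $M\otimes\CS$. Since $\CS_{\BO}$ and $\CS_{\BO}/M_{\BO}$ are torsion-free, and thus flat, we get $\bar M\subset\bar\CS$ and $\Delta(\bar M)\subset\bar M\otimes\bar\CS$. By cocommutativity, $\bar M$ is a sub-bialgebra. It is therefore the enveloping algebra of $\mathfrak m=\bar M\cap\mathfrak l$, and \eqref{eqn:def A} gives
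\begin{equation}\label{eqn:partial sums}
\dim\mathfrak m_{\bn,d}=A_{\bn,0}+\dots+A_{\bn,d}
\end{equation}

The currents $f_i(y)=\sum_d f_{i,d}y^{-d}$ satisfy
$$
(y-q^{-d_{ij}}y')f_i(y)*f_j(y')=(q^{-d_{ij}}y-y')f_j(y')*f_i(y)
$$
so $(y-y')[f_i(y),f_j(y')]=0$ in $\bar\CS$. Let $n=|\bn|$. The space $\mathfrak l_{\bn}$ is spanned by the coefficients of the series $[f_{i_1}(y_1),[\dots,f_{i_n}(y_n)]]$. If $n\geq2$, such a series is killed by $\prod_{b>1}(y_1-y_b)$. By induction on $n$, it is then killed by a power of the ideal generated by all the $y_a-y_b$. Multiplying the coefficients by a symmetric Laurent polynomial in the $z_a$ amounts to multiplying the series by the same function of the $y_a$. Hence $p_1^n-n^n\Pi$ acts nilpotently on $\mathfrak l_{\bn}$. As $\Pi$ acts invertibly, so does $p_1$. Since $p_1$ preserves $\bar M$, it embeds $\mathfrak m_{\bn,d}$ into $\mathfrak m_{\bn,d+1}$. Now \eqref{eqn:partial sums} shows that all $A_{\bn,k}\geq0$.

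For the constant term, let $M_0$ be the vertical degree $0$ part of $M$, which is generated by the $f_{i,0}$. For $F\in M_0$, put $\pi(F)=\sum F[w]\,w$, summing over the words all of whose exponents are $0$. By \eqref{eqn:shuffle words}, $\pi$ is a homomorphism onto the subalgebra generated by the letters in the quantum shuffle algebra with braiding $q^{-d_{ij}}$. This subalgebra is the positive half of $U_q(\fg)$ (\cite{Ro}). It is presented by the $q$-Serre relations, and has character $\prod_{\bn}(1-x^{\bn})^{-\dim\fg_{\bn}}$ (\cite[Section 33.1]{Lu}).

It remains to show that $\pi$ is injective, i.e.\ that each $q$-Serre element $F\in M_0$ vanishes. Such an $F$ depends on variables $z_1,\dots,z_m$ of color $i$ and one variable $y$ of color $j$. It stays bounded as any $z_a\to\infty$, so
$$
F=\sum_{k=0}^mc_k\,\mathsf e_k(z_1,\dots,z_m)\,y^{m-k}\Big/\prod_a(z_a-y)
$$
where the $\mathsf e_k$ are the elementary symmetric polynomials. Up to sign, $c_k$ is the coefficient of $i^{m-k}ji^k$ in $\pi(F)=0$. Thus $F=0$.
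\end{proof}

\section{Lyndon words}\label{sec:lyndon}

\subsection{Standard words}

Fix $\br\in\BZ^I$ and order the letters by
$$
i^{(k)}<j^{(l)}\quad\text{if}\quad k-r_i>l-r_j,\quad\text{or if}\quad k-r_i=l-r_j\text{ and }i<j
$$
Thus raising an exponent makes a letter smaller, and $\br$-admissible letters are larger than all others. The order is unchanged if $\br$ is replaced by $\br+N\bone$. Words are ordered lexicographically, a proper prefix being smaller than the whole word. A non-empty word is \textbf{Lyndon} if it is smaller than all its non-empty proper suffixes. Its first letter is then its smallest letter. We need two classical facts (\cite[Chapters 5 and 6]{Re}).

\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Every word has a unique factorization $w=\ell_1\cdots\ell_m$ into Lyndon words $\ell_1\geq\dots\geq\ell_m$. Two words compare in the same way as their sequences of factors compare lexicographically.\footnote{The second claim holds because a Lyndon word $\ell$ exceeds any product $\ell_1\cdots\ell_m$ of smaller Lyndon words. This is clear unless $\ell=\ell_1u$, in which case $u>\ell>\ell_2\cdots\ell_m$ by induction.}

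\item Every shuffle of $\ell_1,\dots,\ell_m$ is $\leq w$. The only shuffles equal to $w$ are those that keep each factor in one piece and put the factors in non-increasing order.
\end{enumerate}

Let $F\in\CS$ be non-zero and homogeneous. The prefixes in its support have vertical degree bounded below, so the support has a largest element, which we call the \textbf{leading word} of $F$. A word is \textbf{standard} if it is the leading word of some $F$. Let $\CL$ be the set of standard Lyndon words, and choose $F_\ell$ with leading word $\ell$ for each $\ell\in\CL$.

The functions $\zeta_{b1}$ and $z_1-z_b$ are regular and non-zero at $z_1=0$. Therefore:

\begin{enumerate}[label=($\star$),leftmargin=*]
\item The least $k$ such that $i^{(k)}$ begins a word in the support of $F$ equals the least exponent of a variable of color $i$ in the numerator of $F$.
\end{enumerate}

\noindent Consequently, the $F$ of a given degree whose leading word is $\leq w$ span a finite-dimensional space. In each degree, only finitely many standard words lie below any given word.

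\begin{proposition}\label{prop:pbw}
A word is standard if and only if its Lyndon factors $\ell_1\geq\dots\geq\ell_m$ lie in $\CL$. For such a word $w$, the product of $F_{\ell_1},\dots,F_{\ell_m}$ in any order has leading word $w$. The elements
$$
F_w=F_{\ell_1}*\dots*F_{\ell_m}\qquad(w\text{ standard})
$$
form a basis of $\CS$. An element with leading word $w$ involves only those $F_u$ with $u\leq w$.
\end{proposition}

\begin{proof}
If $uu'$ is the leading word of $F$, then \eqref{eqn:concat} shows that $\sum F_1[u]F_2$ and $\sum F_2[u']F_1$ have leading words $u'$ and $u$. So all factors of a standard word are standard.

Conversely, apply \eqref{eqn:shuffle words} to a product of the $F_{\ell_s}$. A non-constant monomial in the $z_a/z_b$ with $a<b$ raises the first exponent that it changes, so it makes a word strictly smaller. Replacing some $\ell_s$ in a shuffle by a smaller word of the same length has the same effect. By (L2), all words in the support are thus $\leq w$. Moreover, up to a non-zero scalar, the coefficient of $w$ is
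$$
\prod_{\ell}\ \prod_{s=1}^{m_\ell}\big(1+q_\ell+\dots+q_\ell^{s-1}\big)
$$
Here $m_\ell$ is the multiplicity of the factor $\ell$, and $q_\ell=q^{-(\bn,\bn)}$ if $\ell$ has horizontal degree $\bn$. The number $q_\ell$ is either $1$ or of infinite order, so this coefficient is non-zero.

The $F_w$ have distinct leading words, so they are independent. Subtracting multiples of them from a given element lowers its leading word, and this process terminates by the finiteness noted above.
\end{proof}

\subsection{Left ideals}

Let $\Lambda\subset\CL$ be a lower set, meaning that it contains all elements of $\CL$ below any of its elements. Define $K_\Lambda=\sum_{\ell\in\Lambda}\CS*F_\ell$.

\begin{lemma}\label{lem:ideal}
The $F_w$ such that $w$ has a Lyndon factor in $\Lambda$ form a basis of $K_\Lambda$.
\end{lemma}

\begin{proof}
These elements lie in $K_\Lambda$, because the last factor of such a $w$ is in $\Lambda$. Conversely, take a standard word $w$ and $\ell\in\Lambda$. Write $w=w'w''$, where $w''$ collects the factors that lie in $\Lambda$. All factors of the leading word of $F_{w''}*F_\ell$ lie in $\Lambda$. By (L1), the same holds for every smaller standard word. So $F_{w''}*F_\ell$ is a combination of elements $F_u$ with all factors of $u$ in $\Lambda$, and $F_w*F_\ell$ is the same combination of the $F_{w'u}$.
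\end{proof}

Let $\CL_{\br}\subset\CL$ be the subset of $\br$-admissible words. A Lyndon word is admissible as soon as its first letter is, so $\CL\setminus\CL_{\br}$ is a lower set.

\begin{proposition}\label{prop:count}
We have $U_{\br}^\perp=K_{\CL\setminus\CL_{\br}}$. The algebra $U_{\br}$ is the graded dual of $\CS/U_{\br}^\perp$, and has the basis $\{e_w\}$ indexed by standard $\br$-admissible words. Moreover,
\begin{align}
\#\{\ell\in\CL_{\br}\text{ of degree }(\bn,d)\}&=\sum_{k\leq\br\cdot\bn-d}A_{\bn,k}\label{eqn:count r}\\
\#\{\ell\in\CL\text{ of degree }(\bn,d)\}&=A_{\bn}(1)\label{eqn:count}
\end{align}
\end{proposition}

\begin{example}
For $\fg=\mathfrak{sl}_2$, the algebra $\oS$ consists of all symmetric polynomials, so $A_1=1$ and $A_n=0$ for $n>1$. The set $\CL$ consists of the single letters, and the standard words are those with $k_1\leq\dots\leq k_n$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:count}]
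If $\ell\notin\CL_{\br}$, then every word in the support of $F_\ell$ begins with a non-admissible letter. In the expansion \eqref{eqn:shuffle words} of $G*F_\ell$, the ratios $\zeta_{ab}/\zeta_{ba}$ can only raise the exponents of the variables of $F_\ell$. Hence $G*F_\ell\in U_{\br}^\perp$. On the other hand, a non-zero homogeneous combination of the $F_w$ with $w$ admissible has an admissible leading word, so it is not in $U_{\br}^\perp$. Lemma \ref{lem:ideal} now gives the first claim.

The graded pieces of $U_{\br}$ are finite-dimensional, so the duality follows from Lemma \ref{lem:pairing}. The $e_w$ form a basis because $(e_w,F_u)$ is zero for $w>u$ and non-zero for $w=u$. In particular,
$$
\ch U_{\br}=\prod_{\ell\in\CL_{\br}}(1-x^{\bn}v^d)^{-1},\qquad\text{where }(\bn,d)=\deg\ell
$$
Multiplication by $\prod_az_a^{r_{i_a}}$ identifies the degree $(\bn,d)$ part of $U_{\br}$ with the degree $(\bn,\br\cdot\bn-d)$ part of $\oS$. Comparing exponents with \eqref{eqn:def A} gives \eqref{eqn:count r}. Finally, all of the above applies to $\br+N\bone$ with the same set $\CL$, which is the increasing union of the $\CL_{\br+N\bone}$. Letting $N\to\infty$ in \eqref{eqn:count r} gives \eqref{eqn:count}.
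\end{proof}

\section{Characters}\label{sec:char}

\subsection{Ore extensions}

We keep the order of Section \ref{sec:lyndon}. For $\ell\in\CL$, let $K_{<\ell}\subset K_{\leq\ell}$ be the left ideals attached to the lower sets $\{\ell'<\ell\}$ and $\{\ell'\leq\ell\}$, and put
$$
U_{>\ell}=K_{\leq\ell}^\perp\ \subset\ U_{\geq\ell}=K_{<\ell}^\perp
$$
If $\ell$ is $(\br+N\bone)$-admissible, then $K_{<\ell}$ contains $U_{\br+N\bone}^\perp$. By Proposition \ref{prop:count}, the two spaces above then lie in $U_{\br+N\bone}$, and they are the graded duals of $\CS/K_{\leq\ell}$ and $\CS/K_{<\ell}$.

\begin{proposition}\label{prop:ore}
The spaces $H=U_{>\ell}$ and $H'=U_{\geq\ell}$ are subalgebras of $U$. There is an element $E_\ell\in H'$, of the same degree as $\ell$, such that
\begin{equation}\label{eqn:ore}
H'=\bigoplus_{m\geq0}HE_\ell^m=\bigoplus_{m\geq0}E_\ell^mH
\end{equation}
For every homogeneous $h\in H$, we have $hE_\ell=c_hE_\ell h+\delta(h)$ with $c_h\in\BC^*$ and $\delta(h)\in H$.
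\end{proposition}

\begin{proof}
Take homogeneous $E,E'\in H'$ and $G\in\CS$, and let $\ell'\leq\ell$ lie in $\CL$. By \eqref{eqn:concat} and \eqref{eqn:multiplicative},
$$
(EE',G*F_{\ell'})=\sum(E,G_1*\rho_1F_1)(E',\rho_2G_2*F_2)
$$
where $\Delta(F_{\ell'})=\sum F_1\otimes F_2$. We may take the $F_2$ to be linearly independent. Then each word in the support of an $F_1$ is a prefix of a word in the support of $F_{\ell'}$, so it is $\leq$ the prefix of $\ell'$ of the same length. Multiplication by a $\rho_1$ of positive degree makes words strictly smaller.

Suppose that $F_1$ has non-zero horizontal degree. Then the leading word of $\rho_1F_1$ is $<\ell$, unless $\ell'=\ell$, $F_1\otimes F_2=F_\ell\otimes1$ and $\rho_1$ is a scalar. All Lyndon factors of a word $<\ell$ are $<\ell$. So outside the exceptional case we have $\rho_1F_1\in K_{<\ell}$, and the corresponding term vanishes. What remains is
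\begin{equation}\label{eqn:leibniz}
(EE',G*F_{\ell'})=\sum(E,G_1)(E',G_2*F_{\ell'})+\delta_{\ell\ell'}\,q^{-(\ell,E')}\sum(E,G_1*F_\ell)(E',G_2)
\end{equation}
where $(\ell,E')$ denotes the bilinear form evaluated on horizontal degrees. For $\ell'<\ell$ the right-hand side is $0$, so $H'$ is a subalgebra.

Next, we claim that $K_{<\ell}*F_\ell\subset K_{<\ell}$. For $\ell'<\ell$, the product $F_{\ell'}*F_\ell$ has leading word $\ell\ell'$. By (L1), any word $\leq\ell\ell'$ of the same length has a Lyndon factor $<\ell$. The claim thus follows from Lemma \ref{lem:ideal}. We may therefore define $D:H'\to H'$ by $(DE,G)=(E,G*F_\ell)$. This operator is locally nilpotent, its kernel is $H$, and \eqref{eqn:leibniz} for $\ell'=\ell$ says that
$$
D(EE')=E\,D(E')+q^{-(\ell,E')}D(E)\,E'
$$
In particular, $H$ is a subalgebra. As $F_\ell\notin K_{<\ell}$, we can choose $E_\ell\in H'$ of degree $\deg\ell$ with $(E_\ell,F_\ell)=1$, which means that $DE_\ell=1$. Then
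$$
D(E_\ell^m)=(1+q_\ell+\dots+q_\ell^{m-1})E_\ell^{m-1}
$$
So for homogeneous $h\in H$, both $D^m(hE_\ell^m)$ and $D^m(E_\ell^mh)$ equal $h$ times a non-zero scalar. This gives \eqref{eqn:ore}, by induction on the order of nilpotence. Finally, $D$ kills $hE_\ell-q^{(\ell,h)}E_\ell h$.
\end{proof}

\subsection{Truncation by a half-space}

Fix a half-space $\Theta$. For a graded subalgebra $H\subseteq U$, let $H^c$ be the sum of its graded pieces with degree in $\Theta^c$, and define
$$
H(\Theta)=H/H^cH
$$

\begin{lemma}\label{lem:step}
In the setting of Proposition \ref{prop:ore}, the map $H(\Theta)\to H'(\Theta)$ is injective. It is an isomorphism if $\deg\ell\notin\Theta$, while $H'(\Theta)=\bigoplus_{m\geq0}H(\Theta)E_\ell^m$ if $\deg\ell\in\Theta$.
\end{lemma}

\begin{proof}
Write $E=E_\ell$. Suppose that $\deg\ell\in\Theta$. If $hE^m$ has degree in $\Theta^c$, then so does $h$, since $\Theta$ is closed under addition. Hence $(H')^cH'=H^cH'=\bigoplus_mH^cHE^m$, as required.

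Now suppose that $\deg\ell\in\Theta^c$. By \eqref{eqn:ore} we have $H'=EH'\oplus H$, so we must show that $(H')^cH'$ equals
$$
\mathfrak a=EH'\oplus H^cH
$$
Clearly $(H')^c\subset\mathfrak a\subset(H')^cH'$. It thus suffices to check that $\mathfrak a$ is a right ideal, and the only issue is right multiplication of $H^cH$ by $E$. For homogeneous $h\in H^c$ and $h'\in H$, we have
$$
hh'E=c_hc_{h'}Ehh'+c_{h'}\delta(h)h'+h\delta(h')
$$
This lies in $\mathfrak a$, because $\delta(h)$ has degree $\deg h+\deg\ell\in\Theta^c$.
\end{proof}

\begin{proposition}\label{prop:truncate}
The map $U_{\br}(\Theta)\to U(\Theta)$ is injective. Writing $(\bn,d)=\deg\ell$, we have
$$
\ch U_{\br}(\Theta)=\prod_{\ell\in\CL_{\br},\ \deg\ell\in\Theta}\frac1{1-x^{\bn}v^d},\qquad
\ch U(\Theta)=\prod_{\ell\in\CL,\ \deg\ell\in\Theta}\frac1{1-x^{\bn}v^d}
$$
\end{proposition}

\begin{proof}
Let $\br'=\br+N\bone$ with $N\geq0$, and define the weight of the degree $(\bn,d)$ to be $(\br'+\bone)\cdot\bn-d$. Every $\br'$-admissible letter has positive weight. For any bound $B$, only finitely many words $\ell_1>\dots>\ell_m$ in $\CL_{\br'}$ have weight $\leq B$. By Lemma \ref{lem:ideal}, the following holds in weights $\leq B$:
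$$
\BC=U_{>\ell_1}\subset U_{\geq\ell_1}=U_{>\ell_2}\subset U_{\geq\ell_2}=\dots\subset U_{\geq\ell_m}=U_{\br'}
$$
In these weights, $U_{\br}$ is the member of the chain reached after the last $\ell_s$ that lies in $\CL_{\br}$. For $H\subseteq U_{\br'}$, the weight $\leq B$ part of $H(\Theta)$ depends only on the weight $\leq B$ part of $H$. So we may apply Lemma \ref{lem:step} along the chain, and then let $B\to\infty$. This computes $\ch U_{\br'}(\Theta)$ for all $N$, and shows that the maps $U_{\br}(\Theta)\to U_{\br+\bone}(\Theta)\to\cdots$ are injective. Their direct limit is $U(\Theta)$.
\end{proof}

\begin{lemma}\label{lem:dual}
The pairing identifies $\CS_\Theta$ with the graded dual of $U(\Theta)$.
\end{lemma}

\begin{proof}
The right ideal $U^cU$ is spanned by the $e_w$ such that $w$ has a prefix with degree in $\Theta^c$. Hence $\CS_\Theta=(U^cU)^\perp$. We must show that every functional on $U_{\bn,d}$ which kills $U^cU$ comes from $\CS$.

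First, if $w$ is not standard, then $e_w$ is a combination of elements $e_u$ with $u>w$. Indeed, Proposition \ref{prop:count} for $\br+N\bone$, with $N$ large, writes $e_w$ as a finite combination of the $e_u$ with $u$ standard. If $u_0$ is the least word that occurs, then $F_{u_0}[w]=(e_w,F_{u_0})\neq0$. This forces $w<u_0$.

Call a functional $\xi$ on $U_{\bn,d}$ bounded if the prefixes of the words $w$ with $\xi(e_w)\neq0$ have vertical degree bounded below. Functionals that kill $U^cU$ are bounded, and so are those that come from $\CS$. If $\xi\neq0$ is bounded, there is a largest $w$ with $\xi(e_w)\neq0$, and it is standard by the previous paragraph. Subtracting a multiple of $(\cdot,F_w)$ leaves either $0$ or a bounded functional with a smaller largest word. Only finitely many standard words of degree $(\bn,d)$ lie below $w$, so we reach $0$ in finitely many steps.
\end{proof}

\subsection{The main theorems}

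We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Proposition \ref{prop:truncate}, Lemma \ref{lem:dual} and \eqref{eqn:count} give, for every half-space,
$$
\ch\CS_\Theta=\prod_{(\bn,d)\in\Theta}(1-x^{\bn}v^d)^{-A_{\bn}(1)}
$$
By \eqref{eqn:slopes}, the cases $\Theta=\{d\geq0\}$ and $\Theta=\{d>0\}$ yield the two formulas in \eqref{eqn:conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Theta=\{d>0\}$. By \eqref{eqn:def oL} and Lemma \ref{lem:dual}, $\oL^{\br}$ is the graded dual of the image of $U_{\br}$ in $U(\Theta)$. By Proposition \ref{prop:truncate}, this image is $U_{\br}(\Theta)$. So \eqref{eqn:count r} gives
$$
\ch\oL^{\br}=\prod_{\bn\neq\bz}\prod_{d\geq1}(1-x^{\bn}v^d)^{-\sum_{k\leq\br\cdot\bn-d}A_{\bn,k}}
$$
which is \eqref{eqn:main}. Setting $v=1$ and substituting into \eqref{eqn:factor o} gives \eqref{eqn:main q}.
\end{proof}

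\begin{example}
In type $\widehat A_2$, let $I=\{0,1,2\}$ and $\br=\bs^0$. Here $A_\delta(t)=t+2$. The elements of $\CS^-_{<0}$ of degree $(\delta,1)$ have numerators $z_0z_1z_2(c_0z_0+c_1z_1+c_2z_2)$, so they form a space of dimension $A_\delta(1)=3$. The only admissible words that can occur in their supports are $0^{(1)}1^{(0)}2^{(0)}$ and $0^{(1)}2^{(0)}1^{(0)}$, with coefficients $\pm c_2$ and $\pm c_1$. Thus $\oL^{\br}$ has dimension $A_\delta(0)=2$ in this degree, in agreement with \eqref{eqn:main}.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
Theorem \ref{thm:conj} makes \eqref{eqn:conditional} unconditional. In view of \eqref{eqn:factor}, it remains to see that $\chi_q^{\neq0}(L(\bpsi))=\chi_q^{\neq0}(\oL(\bpsi))$.

In horizontal degree $\bn$, the spaces $L(\bpsi)$ and $\oL(\bpsi)$ are the quotients of $\CS^-_{<0}$ by subspaces $J\subseteq\mathring J$. These consist of the $F$ such that $(E\prod_a\psi_{i_a}(z_a),F)=0$ for all $E$ in $\CS^+_{\geq0}$ and in $\oS$, respectively (\cite[Proposition 4.5 and Definition 4.19]{NCat}). By \cite[Proposition 3.26]{NCat}, in this horizontal degree we have $\Pi^N\CS^+_{\geq0}\subseteq\oS$ for some $N$. Hence $\Pi^N\mathring J\subseteq J$. So $L(\bpsi)\to\oL(\bpsi)$ is an isomorphism on those generalized eigenspaces of the symmetric polynomials on which $\Pi$ is invertible. These are the eigenspaces counted by $\chi_q^{\neq0}$.
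\end{proof}

\section{Wheel conditions and Hua's formula}\label{sec:wheel}

\subsection{Wheel conditions}

For $i<j$, $k,l\geq1$ and $c\in\BZ$, let $m_c$ be the number of pairs $(h,h')\in P_i(k)\times P_j(l)$ that satisfy
$$
h'+c=h+d_{ij}\quad\text{if }c>0,\qquad\qquad h=h'+c+d_{ij}\quad\text{if }c\leq0
$$
The polynomial $g_{ij}^{kl}(y,y')=\prod_c(y'-q^cy)^{m_c}$ has degree $kl-N_{ij}(k,l)$.

\begin{definition}\label{def:wheel}
A symmetric Laurent polynomial satisfies the \textbf{wheel conditions} if the following holds for all $i<j$ and all $k,l$. When $k$ variables of color $i$ are set equal to $\{yq^h\}_{h\in P_i(k)}$, and $l$ variables of color $j$ are set equal to $\{y'q^{h'}\}_{h'\in P_j(l)}$, the result is divisible by $g_{ij}^{kl}(y,y')$.
\end{definition}

\begin{theorem}\label{thm:wheel}
Let $\fg$ be divisible. The numerators of the elements of $\CS$ are exactly the symmetric Laurent polynomials that satisfy the wheel conditions. The elements of $\CS_{\bn}$ with polynomial numerator have graded dimension
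\begin{equation}\label{eqn:poly numerator}
v^{-|\bn|}\sum_{|\lambda|=\bn}\frac{v^{Q(\lambda)}}{b_\lambda(v)}
\end{equation}
\end{theorem}

Descriptions of $\CS$ by wheel conditions were already available in finite type (\cite{NT}), for symmetric Cartan matrices (\cite{NLoop}), and when $d_{ij}\in\{0,-\max(d_i,d_j)\}$ for all $i\neq j$ (see \cite{NW}). See also \cite{NT2} for recent work on such conditions. The graded count \eqref{eqn:poly numerator} is what we need here. Divisibility enters only through the next lemma.

\begin{lemma}\label{lem:matching}
Let $P,P'\subset\BZ$ be finite arithmetic progressions with steps $2d,2d'$, such that $\min P+\max P\leq\min P'+\max P'$. Let $D\geq0$ be a multiple of $d$ and $d'$, and assume that $D=0$ or that one of $d,d'$ divides the other. Then there is an injection
$$
\{(a,b)\in P\times P':b=a-D\}\longrightarrow\{(a',b')\in P\times P':a'=b'-D\}
$$
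such that $a'\leq a$ and $b'\geq b$ whenever $(a,b)\mapsto(a',b')$.
\end{lemma}

\begin{proof}
If $D=0$, take the identity. Otherwise, note that the statement is invariant under $(P,P')\mapsto(-P',-P)$, so we may assume that $d$ divides $d'$. We may also assume that the source is non-empty. Let $(a_0,b_0)$ be its largest element, and put $s=\min(2D,\max P'-b_0)$. This is a non-negative multiple of $2d'$, and hence of $2d$. Define
$$
(a',b')=(a+s-2D,\ b+s)
$$
Then $a'=b'-D$, $b\leq b'\in P'$, $a'\leq a$ and $a'\equiv a$ modulo $2d$. It remains to check that $a'\geq\min P$. If $s=2D$, then $a'=a$. Otherwise
$$
a'=b+\max P'-a_0\geq\min P'+\max P'-\max P\geq\min P
$$
as required.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\fg$ is divisible, the numerator of any element of $\CS$ satisfies the wheel conditions.
\end{proposition}

\begin{proof}
By \eqref{eqn:span}, the numerator is a sum over total orders $\prec$ of terms
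$$
(\text{Laurent polynomial})\cdot\prod_{a\prec b}(z_b-q^{d_{ab}}z_a)\Big/\prod_{a\prec b,\ i_a=i_b}(z_a-z_b)
$$
Specialize as in Definition \ref{def:wheel} and fix $c$. The denominator remains non-zero and coprime to $y'-q^cy$. Label the two groups of specialized variables by the progressions $P_i(k)$ and $c+P_j(l)$. Call these $P,P'$ if $c>0$, and $P',P$ if $c\leq0$. Lemma \ref{lem:matching} applies with $D=-d_{ij}$, and the source of the injection has $m_c$ elements.

A term survives the specialization only if, within each progression, larger labels come earlier in the order $\prec$. Consider such a term and a matched pair $(a,b)\mapsto(a',b')$. We have $a\preceq a'$ and $b'\preceq b$. So we cannot have both $b\prec a$ and $a'\prec b'$, as this would give a cycle. Hence the term contains the factor $z_b-q^{d_{ij}}z_a$ or the factor $z_{a'}-q^{d_{ij}}z_{b'}$. Each of them specializes to a multiple of $y'-q^cy$. Different matched pairs give different factors, so every term vanishes to order at least $m_c$ along $y'=q^cy$.
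\end{proof}

\subsection{Explicit shuffle elements}

Let $R=\BC[z_a]_{a\in V_{\bn}}$. For $h\in\BZ^{V_{\bn}}$, define the following products over ordered pairs $(a,b)$ with $a\neq b$:
\begin{align*}
T'_h&=\prod_{\substack{i_a=i_b\\h_b-h_a<d_{ab}}}(z_b-q^{d_{ab}}z_a)\ \Big/\prod_{\substack{i_a=i_b\\h_b<h_a}}(z_b-z_a)\\
T''_h&=\prod_{\substack{i_a<i_b\\h_b-h_a<d_{ab}}}(z_b-q^{d_{ab}}z_a)\prod_{\substack{i_a>i_b\\h_b-h_a\leq d_{ab}}}(z_b-q^{d_{ab}}z_a)
\end{align*}
The denominator of $T'_h$ divides the product of the Vandermonde determinants of the colors. So $\Sym[fT'_h]$ is a polynomial for every $f\in R$.

\begin{proposition}\label{prop:elements}
For any $\fg$, any $h$ and any $f\in R$, the polynomial $\Sym[fT'_hT''_h]$ is the numerator of an element of $\CS_{\bn}$.
\end{proposition}

\begin{proof}
Put $T=T'_hT''_h/\prod_{i_a<i_b}(z_a-z_b)$. By \eqref{eqn:span}, it suffices to show that $T$ lies in the $R[\Pi^{-1}]$-module generated by the products $\prod_{a\prec b}\zeta_{ab}$. This can be checked locally at each point of $(\BC^*)^{V_{\bn}}$.

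Given a point, draw an arrow $a\to b$ if $z_b=q^{d_{ab}}z_a$ there and the pair $(a,b)$ contributes no factor $z_b-q^{d_{ab}}z_a$ to $T'_hT''_h$. Along an arrow we have $h_b-h_a\geq d_{ab}$, with strict inequality if $i_a>i_b$. Along an oriented cycle, the $h_b-h_a$ add up to $0$, and so do the $d_{ab}$, because $q$ has infinite order. So all the inequalities would be equalities, and the color would be constant along the cycle. But then the $d_{ab}$ would all be positive, a contradiction.

We can thus choose a total order with $b\prec a$ for every arrow $a\to b$. For $a\prec b$, the linear form $z_b-q^{d_{ab}}z_a$ is then either non-zero at our point or is the factor of $T'_hT''_h$ indexed by $(a,b)$. The denominator of $T$ divides $\prod_{a\prec b}(z_a-z_b)$. Hence $T/\prod_{a\prec b}\zeta_{ab}$ is regular at the point.
\end{proof}

\subsection{Specializations}

Let $|\lambda|=\bn$. Divide $V_{\bn}$ into \textbf{strings}, with one string of color $i$ and size $k$ for each part $k$ of $\lambda^i$. Choose a bijection $a\mapsto h^\lambda_a$ from each such string to $P_i(k)$. The $\fS_{\bn}$-orbit of $h^\lambda\in\BZ^{V_{\bn}}$ determines $\lambda$. Let $\Gamma_\lambda$ be the stabilizer of $h^\lambda$, and write $T'_\lambda,T''_\lambda$ for $T'_{h^\lambda},T''_{h^\lambda}$. Both functions are $\Gamma_\lambda$-invariant.

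Attach a variable $y_s$ to each string $s$, and let $\phi_\lambda$ be the substitution $z_a\mapsto y_sq^{h^\lambda_a}$ for $a\in s$. Let $R_\lambda$ be the ring of polynomials in the $y_s$ that are invariant under permutations of strings of equal color and size. Its graded dimension is $1/b_\lambda(v)$. Finally, order the $\lambda$ of size $\bn$ totally, in such a way that $\mu>\lambda$ implies $\|h^\mu\|\geq\|h^\lambda\|$ for the Euclidean norm.

\begin{lemma}\label{lem:triangular}
We have $\phi_\lambda(R^{\Gamma_\lambda})=R_\lambda$. For $f\in R^{\Gamma_\lambda}$,
$$
\phi_\mu\big(\Sym[fT'_\lambda]\big)=\begin{cases}0&\text{if }\mu>\lambda\\|\Gamma_\lambda|\,\phi_\lambda(f)\,\phi_\lambda(T'_\lambda)&\text{if }\mu=\lambda\end{cases}
$$
Moreover, $\phi_\lambda(T'_\lambda)$ is a non-zero product of linear forms, each of which involves only one color, and
\begin{equation}\label{eqn:degree}
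\deg T'_\lambda=\sum_i\sum_{s,s'}\min(\lambda^i_s,\lambda^i_{s'})-|\bn|
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $\phi_\lambda(R^{\Gamma_\lambda})\subseteq R_\lambda$ is clear. Consider a power sum of the variables of color $i$ with $h^\lambda_a=d_i(k-1)$. Up to a scalar, it specializes to the power sum of the $y_s$ over the strings of color $i$ and size $k,k+2,k+4,\dots$ Taking differences, we obtain generators of $R_\lambda$.

Each summand of $\Sym[fT'_\lambda]$ is a polynomial multiple of $T'_h$, for some $h$ in the orbit of $h^\lambda$. No denominator vanishes under $\phi_\mu$. The numerator of $T'_h$ survives $\phi_\mu$ if and only if $h_b-h_a\geq d_{ab}$ whenever $b$ lies immediately above $a$ in a string of $\mu$. This means that $h-h^\mu$ is a weakly increasing function of $h^\mu$ on each string. As $h^\mu$ sums to $0$ on each string, it follows that $(h-h^\mu)\cdot h^\mu\geq0$. Therefore
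$$
\|h^\lambda\|^2=\|h\|^2\geq\|h^\mu\|^2+\|h-h^\mu\|^2
$$
If $\mu\geq\lambda$, this forces $h=h^\mu$, and hence $\mu=\lambda$. This proves the formula for $\phi_\mu$, and shows that $\phi_\lambda(T'_\lambda)\neq0$. Taking $f=1$, we see that $\phi_\lambda(T'_\lambda)$ is a polynomial, so it factors as claimed.

The degree of $T'_\lambda$ is the number of pairs $a\neq b$ of a common color $i$ with $h^\lambda_b-h^\lambda_a\in\{0,d_i\}$. If we also allow $a=b$, an ordered pair of strings of sizes $k,l$ contributes $\min(k,l)$ such pairs. This gives \eqref{eqn:degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
For each $\lambda$, choose homogeneous $f_{\lambda,1},f_{\lambda,2},\dots\in R^{\Gamma_\lambda}$ that specialize to a basis of $R_\lambda$. By Lemma \ref{lem:triangular}, the polynomials $\Sym[f_{\lambda,m}T'_\lambda]$ are linearly independent. Hall's identity (\cite{Hall}, or the one-vertex case of Hua's formula) states that, for a single color,
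$$
\sum_{|\lambda|=n}\frac{v^{\sum_{s,s'}\min(\lambda_s,\lambda_{s'})-n}}{b_\lambda(v)}=\frac1{(1-v)\cdots(1-v^n)}
$$
Together with \eqref{eqn:degree}, it shows that these polynomials form a basis of $R^{\fS_{\bn}}$.

We claim that the polynomials
\begin{equation}\label{eqn:basis}
\Sym[f_{\lambda,m}T'_\lambda T''_\lambda]
\end{equation}
form a basis of the space of symmetric polynomials that satisfy the wheel conditions. They lie in this space by Propositions \ref{prop:necessary} and \ref{prop:elements}. Up to a non-zero scalar, $\phi_\lambda(T''_\lambda)$ is the product of the $g_{ij}^{kl}(y_s,y_{s'})$ over all pairs of strings $s,s'$ with colors $i<j$ and sizes $k,l$. In particular it is non-zero, so the polynomials \eqref{eqn:basis} are independent by Lemma \ref{lem:triangular}.

Now let $\rho\neq0$ be a symmetric polynomial that satisfies the wheel conditions. Let $\lambda$ be maximal such that $\phi_\lambda(\rho)\neq0$. It exists, because $\phi_\lambda$ is the identity when all parts of $\lambda$ equal $1$. By Lemma \ref{lem:triangular}, $\lambda$ is also the largest index that occurs in the expansion of $\rho$ in the basis $\Sym[f_{\mu,m}T'_\mu]$. Hence $\phi_\lambda(\rho)\in\phi_\lambda(T'_\lambda)R_\lambda$.

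By the wheel conditions, $\phi_\lambda(\rho)$ is also divisible by each $g_{ij}^{kl}(y_s,y_{s'})$. These polynomials are coprime to one another and to $\phi_\lambda(T'_\lambda)$, and their product lies in $R_\lambda$. So
$$
\phi_\lambda(\rho)\in\phi_\lambda(T'_\lambda T''_\lambda)R_\lambda
$$
We can therefore subtract from $\rho$ a combination of the polynomials \eqref{eqn:basis} with this $\lambda$, so that the result is killed by $\phi_\mu$ for all $\mu\geq\lambda$. Iterating this step proves the claim.

The first assertion of the theorem now follows from Propositions \ref{prop:necessary} and \ref{prop:elements}, after multiplying by a power of $\Pi$. By \eqref{eqn:degree} and the formula $\deg g_{ij}^{kl}=kl-N_{ij}(k,l)$, the element of $\CS$ with numerator \eqref{eqn:basis} has vertical degree $\deg f_{\lambda,m}+Q(\lambda)-|\bn|$. This gives \eqref{eqn:poly numerator}.
\end{proof}

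\begin{proof}[Proof of Theorem \ref{thm:hua}]
Let $\mathcal P\subset\CS$ be the graded subspace of elements whose numerator is a polynomial divisible by $\Pi$. By \eqref{eqn:poly numerator}, $\ch\mathcal P$ is the left-hand side of \eqref{eqn:hua}.

Now use the order of Section \ref{sec:lyndon} with $\br=\bz$. By ($\star$), a non-zero homogeneous element of non-zero horizontal degree lies in $\mathcal P$ if and only if its leading word begins with a non-admissible letter. A standard word begins with such a letter if and only if none of its Lyndon factors lies in $\CL_{\bz}$. By Proposition \ref{prop:pbw}, the $F_w$ with no factor in $\CL_{\bz}$ thus form a basis of $\mathcal P$. By \eqref{eqn:count r} and \eqref{eqn:count}, the set $\CL\setminus\CL_{\bz}$ has $\sum_{k>-d}A_{\bn,k}$ elements of degree $(\bn,d)$. Since
$$
\sum_{d\in\BZ}v^d\sum_{k>-d}A_{\bn,k}=\frac{vA_{\bn}(v^{-1})}{1-v}
$$
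we conclude that $\ch\mathcal P$ is also the right-hand side of \eqref{eqn:hua}.
\end{proof}

\end{document}
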